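\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Ec}{E^O_{\mathrm{conc}}}
\newcommand{\Ee}{E^O_{\mathrm{ext}}}
\newcommand{\vol}{\,\bar\mu_g}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of Non-Concentration of Energy for\\ Critical Self-Gravitating Equivariant Wave Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

Gudapati proved that the energy of the $2+1$ dimensional Einstein-equivariant wave map system does not concentrate at a first singularity, provided the target satisfies the Grillakis condition. We give a short proof of this theorem. The main observation is that the energy density on an outgoing light ray is bounded pointwise by a difference of two enclosed energies. Decay of the energy away from the axis then follows from a scalar linear differential inequality, and one coercive Morawetz vector field finishes the argument. No null coordinates are needed. The proof occupies Sections \ref{sec:system} and \ref{sec:noncon}. In Section \ref{sec:general}, which is not used in that proof, we show that the Grillakis condition can be removed.

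\subsection*{Conventions}

The letters $c$ and $C$ denote positive constants that depend only on the target, the coupling constant $\alpha>0$ and the solution on the initial slice of the cone. In particular they do not depend on the parameters $t_0$, $\tau$, $\lambda$ below. We write $f$ and $f'$ for $f(u)$ and $f'(u)$. The factor $2\pi$ from the angular variable is omitted in all integrals.

\section{Introduction}

\subsection{Preliminaries and Definitions}

Let $(N,h)$ be a complete surface of revolution, with $h=d\rho^2+f^2(\rho)\,d\phi^2$, where $f$ is smooth and odd and $f'(0)=1$. A self-gravitating wave map is a wave map $U:(M^{2+1},g)\to(N,h)$ whose energy momentum tensor $\bT$ is the source in Einstein's equations. In the equivariant case
\[
g=-e^{2\Omega(t,r)}dt^2+e^{2\gamma(t,r)}dr^2+r^2d\theta^2,
\qquad U(t,r,\theta)=(u(t,r),\theta),
\]
with $\Omega=\gamma=u=0$ on the axis $r=0$. Put
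\begin{gather*}
\bX_1=e^{-\Omega}\partial_t,\qquad \bX_2=e^{-\gamma}\partial_r,\qquad p=\bX_1u,\qquad q=\bX_2u,\\
\bff=\frac{f^2}{r^2},\qquad \be=\tfrac12(p^2+q^2+\bff),\qquad \bm=pq .
\end{gather*}
The field equations that we use are
\begin{gather}
\gamma_r=\alpha re^{2\gamma}\be,\qquad
\gamma_t=\alpha re^{\gamma+\Omega}\bm,\qquad
\Omega_r=\alpha re^{2\gamma}(\be-\bff),\label{einstein}\\
\square_gu=-\bX_1p-(\bX_1\gamma)p+\bX_2q+(\bX_2\Omega)q+\frac{e^{-\gamma}q}{r}=\frac{ff'}{r^2}.\label{wave}
\end{gather}

Our setting is that of \cite[Section 3.1]{G}; see also \cite[Sections 3 and 4]{AGS}. The data are given at $t=-1$, and the first (hypothetical) singularity $O$ lies on the axis at $t=0$. The part of its causal past that lies above time $\tau\in[-1,0)$ is
\[
K(\tau)=\{\tau\le t<0,\ 0\le r\le r_2(t)\},\qquad r_2'=-e^{\Omega-\gamma}\big|_{r=r_2},\qquad \lim_{t\to0}r_2(t)=0 .
\]
We call the curve $r=r_2(t)$ the mantle. The solution is smooth in $K=K(-1)$, including the axis and the mantle, and nothing outside $K$ will be used. The volume element is $\bar\mu_g=re^{\gamma+\Omega}\,dr\,dt$. The energy in a disc and the energy in the cone are
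\[
E(t,r)=\int_0^r\be\, e^{\gamma}\,r'\,dr',\qquad E^O(t)=E(t,r_2(t)).
\]
The two conditions on the target in \cite{G} are
\begin{equation}\label{area}
\int_0^s f(s')\,ds'\to\infty\quad\text{as } s\to\infty
\end{equation}
and the Grillakis condition
\begin{equation}\label{grillakis}
f^2(s)+sf(s)f'(s)>0\quad\text{for } s>0 .
\end{equation}
Since $f'(0)=1$, condition \eqref{grillakis} implies
\begin{equation}\label{positive}
f(s)>0\quad\text{for } s>0 .
\end{equation}

\subsection{Background and Overview of Previous Results}

On Minkowski space, non-concentration of energy was proved by Christodoulou and Tahvildar-Zadeh \cite{CT} for spherically symmetric wave maps, and by Shatah and Tahvildar-Zadeh \cite{ST} for equivariant maps into geodesically convex targets; see also \cite[Chapter 8]{SS}. Grillakis \cite{Gr} weakened convexity to \eqref{grillakis}. Struwe \cite{St} showed that a singularity must produce a harmonic sphere, which makes \eqref{grillakis} unnecessary on the flat background.

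The self-gravitating theorem is due to Gudapati \cite{G}. It is the first half of the global regularity theorem of Andersson, Gudapati and Szeftel \cite[Section 5]{AGS}, and Chen and Zhou \cite{CZ} follow the same scheme for an Einstein-Klein-Gordon system. That scheme begins by constructing double null coordinates and bounding their Jacobian. Energy away from the axis is handled as in \cite{CT,ST}: two transport inequalities, one in each null direction, are substituted into one another, and Gr\"onwall's lemma is applied to a weighted supremum in the resulting double integral. In \cite{G}, three further spacetime estimates then treat the kinetic, rotational and radial parts of the energy in turn.

\subsection{Overview of Results}

After the elementary bounds of Section \ref{sec:system}, our proof has three steps.
\begin{enumerate}
\item We integrate the wave equation along an ingoing light ray. The source is controlled by the energy flux through that same ray, and this flux is a difference of two values of $E$. The result is
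\[
r^2(\be+\bm)\le C\big(E^O(t_0)-E\big)+A(t_0)\,r^{1/2}\quad\text{in } K(t_0).
\]
\item Up to a bounded factor, the left side is $r\,dE/dr$ along an outgoing light ray. The estimate is therefore a closed linear differential inequality for $E$, and it shows that no energy concentrates away from the axis.
\item We choose one vector field whose divergence is at least $c\,r^{-b}\be$, for a small $b>0$. By step 2 its boundary terms are negligible, and the theorem follows.
\end{enumerate}

\begin{thm}[Non-concentration of energy, {\cite[Theorem 1.3.1]{G}}]\label{main}
Let $(M,g,U)$ be the smooth equivariant maximal development of smooth, compactly supported equivariant data of finite energy that satisfy the constraints, and let $O$ be its first (hypothetical) singularity. If the target satisfies \eqref{area} and \eqref{grillakis}, then $E^O(t)\to0$ as $t\to0$.
\end{thm}

An additional argument on a single light ray gives more.

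\begin{thm}\label{general}
Theorem \ref{main} remains true with \eqref{positive} in place of \eqref{grillakis}.
\end{thm}

When the theorem is restated in \cite[Section 4.2]{G}, the factor $s$ is missing from \eqref{grillakis}, evidently by a misprint. That variant also implies \eqref{positive}, so Theorem \ref{general} covers it too.

Several ingredients are borrowed, although we prove all the estimates that we use. The bounds in Lemma \ref{bounds}, the integrating factor $e^\gamma$ in Lemma \ref{pointwise} and the multiplier $r^{1-b}\partial_r$ with a lower order correction appear in \cite{G}, which builds on \cite{ST,Gr}. Estimating a field along a null ray by the variation of the mass is a familiar device in spherically symmetric collapse \cite{Ch,D}. Using small averaged kinetic energy to reduce to the static equation, as we do in Section \ref{sec:general}, is the idea of \cite{St}. What we add is the closed inequality of steps 1 and 2, a choice of correction that makes a single estimate suffice in step 3, and the use of a light ray in place of a compactness argument in Theorem \ref{general}.

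\section{The System in the Past Null Cone}\label{sec:system}

From now on we assume \eqref{area} and \eqref{positive}. The Grillakis condition enters only in Section \ref{sec:grillakis}.

\subsection{Null Frame and Monotonicity of Energy}

Let $\ell=\bX_1+\bX_2$ and $n=\bX_1-\bX_2$. Their integral curves are the outgoing and the ingoing light rays, and the mantle is an ingoing ray. We have $\ell r=e^{-\gamma}$, $nr=-e^{-\gamma}$ and
\begin{equation}\label{squares}
2(\be+\bm)=(\ell u)^2+\bff,\qquad 2(\be-\bm)=(nu)^2+\bff .
\end{equation}
The first equation of \eqref{einstein} integrates to $\alpha E=1-e^{-\gamma}$, and the second then gives $E_t=re^{\Omega}\bm$. Hence
\begin{equation}\label{flux}
\ell E=r(\be+\bm)\ge0,\qquad nE=-r(\be-\bm)\le0 .
\end{equation}
In particular
\begin{equation}\label{mono}
\frac{d}{dt}E^O(t)=-re^{\Omega}(\be-\bm)\big|_{r=r_2(t)}\le0 .
\end{equation}
Thus $E^O(t)$ decreases from $E_0=E^O(-1)$ to a limit $\Ec\ge0$. We must show that $\Ec=0$.

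Next we write the wave equation in this frame. Since $\bX_1q-\bX_2p=(\bX_2\Omega)p-(\bX_1\gamma)q$, equation \eqref{wave} gives
\[
n(\ell u)=(\bX_1p-\bX_2q)+(\bX_1q-\bX_2p)
=\frac{e^{-\gamma}q}{r}-\frac{ff'}{r^2}+(\bX_2\Omega-\bX_1\gamma)\,\ell u .
\]
By \eqref{einstein}, this is
\begin{equation}\label{transport}
n(\ell u)=\frac{e^{-\gamma}q}{r}-\frac{ff'}{r^2}+\alpha re^{\gamma}(\be-\bm-\bff)\,\ell u .
\end{equation}

\begin{lem}\label{bounds}
In $K$ we have $|\Omega|\le\gamma\le C$ and $r_2(t)\le|t|$, and
\[
|u|+|f'(u)|\le C,\qquad c|u|\le|f(u)|\le C|u| .
\]
\end{lem}

\begin{proof}
Since $0\le E\le E_0$ and $\alpha E=1-e^{-\gamma}$, we have $0\le\gamma\le\gamma(-1,r_2(-1))$. From $|\be-\bff|\le\be$ we get $|\Omega_r|\le\gamma_r$, so $|\Omega|\le\gamma$. It follows that $|r_2'|\le1$, and so $r_2(t)\le|t|$. Finally, $|fu_r|\le re^{\gamma}\be$ gives
\[
\int_0^{|u(t,r)|}f(s)\,ds\le E(t,r)\le E_0 .
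\]
By \eqref{area}, $u$ is bounded. The remaining bounds hold because $f(s)/s$ is continuous and positive on $\mathbb R$.
\end{proof}

\subsection{Vector Fields Method}

For constants $b,\kappa\in[0,1)$ consider
\[
\bP^\mu=\bT^\mu{}_\nu\,(r^{1-b}\partial_r)^\nu+\kappa\,r^{-b}u\,\nabla^\mu u .
\]
In the orthonormal frame $(\bX_1,\bX_2,r^{-1}\partial_\theta)$, the diagonal entries of $\bT$ are $\be$, $\be-\bff$ and $\frac12(p^2-q^2+\bff)$, and $\bT(\bX_1,\bX_2)=\bm$. So $\bP=P_1\bX_1+P_2\bX_2$ with
\begin{equation}\label{components}
P_1=-r^{1-b}\Big(e^{\gamma}\bm+\kappa\,\frac{u}{r}\,p\Big),\qquad
P_2=r^{1-b}\Big(e^{\gamma}(\be-\bff)+\kappa\,\frac{u}{r}\,q\Big).
\end{equation}
As $\bT$ is divergence free, the first term of $\bP$ has divergence
\[
\tfrac12\bT^{\mu\nu}(\mathcal L_{r^{1-b}\partial_r}g)_{\mu\nu}
=r^{1-b}\big(\gamma_r(\be-\bff)-\Omega_r\be\big)
+r^{-b}\Big((1-b)(\be-\bff)+\tfrac12(p^2-q^2+\bff)\Big).
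\]
The first bracket vanishes by \eqref{einstein}. By \eqref{wave}, the second term of $\bP$ has divergence
\[
\kappa r^{-b}\Big(q^2-p^2+\frac{uff'}{r^2}-b\,e^{-\gamma}\frac{u}{r}\,q\Big).
\]
Adding the two, we obtain
\begin{equation}\label{div}
r^b\dv\bP=\Big(1-\frac b2-\kappa\Big)p^2+\Big(\kappa-\frac b2\Big)q^2
+\frac{\frac b2f^2+\kappa uff'}{r^2}-\kappa b\,e^{-\gamma}\frac{u}{r}\,q .
\end{equation}

\section{Non-Concentration of Energy}\label{sec:noncon}

\subsection{Non-Concentration Away from the Axis}

\begin{lem}[Pointwise bound]\label{pointwise}
For each $t_0\in[-1,0)$ there is a finite number $A(t_0)\ge0$ such that
\begin{equation}\label{key}
r^2(\be+\bm)\le C\big(E^O(t_0)-E\big)+A(t_0)\,r^{1/2}\quad\text{in }K(t_0),
\end{equation}
with $C$ independent of $t_0$.
\end{lem}

\begin{proof}
Put $\psi=e^{\gamma}\ell u$. Since $n\gamma=-\alpha re^{\gamma}(\be-\bm)$ and $2q=e^{-\gamma}\psi-nu$, equation \eqref{transport} becomes
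\[
n\psi=\frac{e^{-\gamma}\psi-w}{2r}-\alpha re^{\gamma}\bff\,\psi,
\qquad\text{where}\quad w=nu+2e^{\gamma}f'\,\frac fr .
\]
By \eqref{squares} and Lemma \ref{bounds}, $w^2\le C(\be-\bm)$. The last term in $n\psi$ has a favourable sign, so
\[
n(r^{3/2}\psi^2)\le r^{1/2}\big(-\tfrac12e^{-\gamma}\psi^2-\psi w\big)
\le\tfrac12r^{1/2}e^{\gamma}w^2\le Cr^{1/2}(\be-\bm).
\]
Also
\[
n(r^{3/2}\bff)=r^{1/2}\Big(\tfrac12e^{-\gamma}\bff+2f'\,\frac fr\,nu\Big)\le Cr^{1/2}(\be-\bm).
\]
In view of \eqref{flux}, the function $W=r^{3/2}(\psi^2+\bff)$ therefore satisfies
\begin{equation}\label{W}
nW\le Cr^{-1/2}(-nE).
\end{equation}
Let $A(t_0)$ be the maximum of $W$ on the compact slice $K\cap\{t=t_0\}$. Take $(t,r)\in K(t_0)$ with $r>0$, and follow the ingoing ray through it back to time $t_0$. This ray cannot cross the mantle, which is itself an ingoing ray, so it stays in $K$. Along it the radius is at least $r$, and $E$ decreases from a value that is at most $E^O(t_0)$. Integrating \eqref{W} gives
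\[
W(t,r)\le A(t_0)+Cr^{-1/2}\big(E^O(t_0)-E(t,r)\big).
\]
Since $r^2(\be+\bm)\le r^{1/2}W$, this proves \eqref{key}.
\end{proof}

\begin{lem}\label{exterior}
For each $\lambda\in(0,1)$,
\[
\Ee(\tau):=E^O(\tau)-E(\tau,\lambda r_2(\tau))\to0\quad\text{as }\tau\to0 .
\]
\end{lem}

\begin{proof}
Fix $t_0\le\tau<0$, and consider on $K(\tau)$ the nonnegative function
\[
D=E^O(t_0)-E+A(t_0)\,r_2(\tau)^{1/2}.
\]
Follow the outgoing ray from $(\tau,\lambda r_2(\tau))$. Its radius increases while $r_2(t)\to0$, so it meets the mantle at a negative time. Along this ray $d/dr=e^{\gamma}\ell$, and \eqref{flux} and \eqref{key} give
\[
-r\,\frac{dD}{dr}=e^{\gamma}r^2(\be+\bm)\le CD .
\]
Hence $r^CD$ is nondecreasing. At the starting point $D\ge\Ee(\tau)$. At the end point $r\le r_2(\tau)$ and $E\ge\Ec$. Therefore
\[
\Ee(\tau)\le\lambda^{-C}\Big(E^O(t_0)-\Ec+A(t_0)\,r_2(\tau)^{1/2}\Big).
\]
Let $\tau\to0$, and then $t_0\to0$.
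\end{proof}

\subsection{Non-Concentration with the Grillakis Condition}\label{sec:grillakis}

The first lemma does not yet use \eqref{grillakis}.

\begin{lem}\label{morawetz}
If $b$ and $\kappa$ are such that $\dv\bP\ge0$ in $K$, then
\[
\frac{1}{r_2(\tau)^{1-b}}\int_{K(\tau)}\dv\bP\vol\to0\quad\text{as }\tau\to0 .
\]
\end{lem}

\begin{proof}
Put $I(t)=\int_0^{r_2(t)}P_1\,re^{\gamma}\,dr$. We integrate the identity
\[
re^{\gamma+\Omega}\dv\bP=\partial_t(re^{\gamma}P_1)+\partial_r(re^{\Omega}P_2)
\]
in $r$. The axis contributes nothing, and $r_2'=-e^{\Omega-\gamma}$, so
\begin{equation}\label{slice}
\int_0^{r_2(t)}\dv\bP\;re^{\gamma+\Omega}\,dr=I'(t)+re^{\Omega}(P_1+P_2)\big|_{r=r_2(t)} .
\end{equation}
By \eqref{components}, \eqref{squares} and $|u|\le C|f|$, we have $|P_1|\le Cr^{1-b}\be$ and
\[
|P_1+P_2|=r^{1-b}\Big|e^{\gamma}(\be-\bm-\bff)-\kappa\,\frac ur\,nu\Big|\le Cr^{1-b}(\be-\bm).
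\]
By \eqref{mono}, the last term in \eqref{slice} is thus at most $-Cr_2(t)^{1-b}\,dE^O/dt$. Splitting $I(t)$ at $r=\lambda r_2(t)$ gives
\[
|I(t)|\le Cr_2(t)^{1-b}\big(\lambda^{1-b}E_0+\Ee(t)\big),
\]
and in particular $I(t)\to0$ as $t\to0$. Integration of \eqref{slice} over $[\tau,0)$ now yields
\[
\frac{1}{r_2(\tau)^{1-b}}\int_{K(\tau)}\dv\bP\vol
\le C\Big(\lambda^{1-b}E_0+\Ee(\tau)+E^O(\tau)-\Ec\Big).
\]
Let $\tau\to0$, using Lemma \ref{exterior}, and then let $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $(f^2(s)+sf(s)f'(s))/s^2$ is even, tends to $2$ as $s\to0$, and is positive by \eqref{grillakis}. Since $u$ is bounded and $|uff'|\le Cu^2$, there is a $\delta\in(0,1)$ such that
\[
f^2+(1+\delta)\,uff'\ge\delta u^2\quad\text{in }K .
\]
Choose $b=\delta/2$ and $\kappa=(1+\delta)b/2$. Then $1-\frac b2-\kappa\ge\frac14$ and $\kappa b\le\delta b/2$, so \eqref{div} gives
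\[
r^b\dv\bP\ge\frac14p^2+\frac{\delta b}{2}\Big(q^2+\frac{u^2}{r^2}-\frac{|uq|}{r}\Big)\ge c\,\be .
\]
Using $r\le r_2(\tau)\le|\tau|$ and $e^{\Omega}\ge c$ in $K(\tau)$, we find
\[
\int_{K(\tau)}\dv\bP\vol\ \ge\ c\,r_2(\tau)^{-b}\int_\tau^0E^O(t)\,dt\ \ge\ c\,r_2(\tau)^{1-b}\,\Ec .
\]
By Lemma \ref{morawetz}, $\Ec=0$.
\end{proof}

\section{Non-Concentration without the Grillakis Condition}\label{sec:general}

On an ingoing ray, \eqref{transport} is an ordinary differential equation. It is the static equation with a forcing term controlled by $p$. We first find a ray on which $p$ is small.

\begin{lem}\label{goodray}
For each $\tau$ there is an $x_\tau\in(\frac12r_2(\tau),r_2(\tau))$ such that the ingoing ray $\Gamma_\tau$ from $(\tau,x_\tau)$ reaches the axis at a negative time, and
\[
\epsilon_\tau^2:=\int_{\Gamma_\tau}p^2\,re^{\Omega}\,dt\to0\quad\text{as }\tau\to0 .
\]
\end{lem}

\begin{proof}
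Let $r(t;x)$ solve $dr/dt=-e^{\Omega-\gamma}$ with $r(\tau;x)=x<r_2(\tau)$. By \eqref{einstein}, $(\Omega-\gamma)_r=-\alpha re^{2\gamma}\bff\le0$, so the gap between two ingoing rays does not decrease with $t$. Hence $r_2(t)-r(t;x)\ge r_2(\tau)-x>0$, and the ray reaches the axis at a time $t_x<0$. For the same reason $\partial_xr(t;x)\ge1$. Changing variables, we get
\[
\int_{r_2(\tau)/2}^{r_2(\tau)}\int_\tau^{t_x}(p^2re^{\Omega})\big(t,r(t;x)\big)\,dt\,dx\le\int_{K(\tau)}p^2\vol .
\]
For $b=\kappa=0$, \eqref{div} reads $\dv\bP=p^2$. So the right side is $o(r_2(\tau))$ by Lemma \ref{morawetz}. Choose $x_\tau$ at which the inner integral is at most its mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $\tau$ so close to $0$ that $\epsilon_\tau\le1$. Parametrize $\Gamma_\tau$ by $s\in(-\infty,0]$, with $d/ds=-rn$ and with $s=0$ at $(\tau,x_\tau)$. The axis corresponds to $s=-\infty$. Put
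\[
z=r\,\ell u,\qquad \eta=rp,\qquad H=z^2-f^2 .
\]
Then $\int\eta^2ds=\epsilon_\tau^2$. The solution is smooth where $\Gamma_\tau$ meets the axis, so $u$, $z$ and $H$ tend to $0$ as $s\to-\infty$. From \eqref{flux} and \eqref{transport},
\begin{gather}
u_s=z-2\eta,\qquad E(\tau,x_\tau)=\frac12\int(u_s^2+f^2)\,ds,\label{ode1}\\
z_s=ff'+e^{-\gamma}\eta-\frac\alpha2e^{\gamma}(u_s^2-f^2)\,z.\notag
\end{gather}
Lemmas \ref{bounds} and \ref{pointwise}, the latter with $t_0=-1$, give $|u|+|z|\le C$. By \eqref{ode1}, $\int(u^2+z^2)\,ds\le C$. Consequently
\[
S:=(|u|+|z|)(|\eta|+\eta^2)\quad\text{satisfies}\quad\int S\,ds\le C\epsilon_\tau .
\]
Since $u_s^2-f^2=H-4\eta(z-\eta)$, we also have
\begin{equation}\label{ode2}
z_s=ff'-\frac\alpha2e^{\gamma}Hz+\mathcal O(|\eta|+\eta^2).
\end{equation}
It follows that $H_s=-\alpha e^{\gamma}z^2H+\mathcal O(S)$. The coefficient of $H$ is nonpositive, so integration from $s=-\infty$ gives $|H|\le C\epsilon_\tau$ on $\Gamma_\tau$.

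Because $ff'/u\to1$ as $u\to0$ and $f^2\ge cu^2$, we can fix a constant $\Lambda>0$ such that $2\Lambda u^2f^2+uff'\ge cu^2$ in $K$. For $G=e^{\Lambda u^2}uz$, equations \eqref{ode1} and \eqref{ode2} give
\[
e^{-\Lambda u^2}G_s=z^2+2\Lambda u^2f^2+uff'+\Big(2\Lambda u^2-\frac\alpha2e^{\gamma}uz\Big)H+\mathcal O(S).
\]
The last two terms have $L^1$ norm at most $C\epsilon_\tau$. Hence
\[
c\int(u^2+z^2)\,ds\le G|_{s=0}+C\epsilon_\tau .
\]
Now $|G|\le C(z^2+f^2)=2Cr^2(\be+\bm)$. So \eqref{ode1} and \eqref{key} show that, for every $t_0\le\tau$,
\[
E(\tau,x_\tau)\le C\Big(E^O(t_0)-E(\tau,x_\tau)+A(t_0)\,r_2(\tau)^{1/2}+\epsilon_\tau\Big).
\]
By Lemma \ref{exterior} with $\lambda=\frac12$, $E(\tau,x_\tau)\to\Ec$ as $\tau\to0$. Therefore $\Ec\le C(E^O(t_0)-\Ec)$. Letting $t_0\to0$ gives $\Ec=0$.
\end{proof}

\section{Outlook}

The proofs apply to any rotation number $k\ge1$ after replacing $f$ by $kf$, since they use $f'(0)>0$ but not $f'(0)=1$. Lemmas \ref{pointwise} and \ref{exterior} use the target only through a bound on $f'(u)$, so they also hold for the sphere. There the equation on the ray $\Gamma_\tau$ may be a useful starting point for the bubbling conjecture posed in \cite[Chapter 5]{G}. We do not address that conjecture here, nor the small energy theory of \cite{AGS}.

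\end{document}
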